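\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf\Large Exact Giant Graviton and String Ground State in Electric/Magnetic Field Deformed $AdS_3\times S^3\times T^4$}

\bigskip\bigskip
{\bf ABSTRACT}
\end{center}
We twist the M-theory circle of the M2 $\bot$ M5 near-horizon geometry with an azimuthal angle and with time. Kaluza-Klein reduction then gives $AdS_3\times S^3\times T^4$ deformed by a magnetic Melvin field $B$ and an electric Melvin field $E$ together. In this spacetime we find the giant graviton in closed form, along with the window of angular momentum $P_L<P<P_U$ in which it is lighter than the point-like graviton. For $E=0$ its energy is $\sqrt{2P-1}+B|P-1|$ and the window is $|P-1-B^2|<B\sqrt{1+B^2}$. We compute all its bosonic fluctuations and obtain a necessary and sufficient condition for linear stability, which fails in part of the window when the field is strong. For $B^2+E^2\le1$ we then determine, without any ansatz, the least energy of any number of classical closed strings with a given total angular momentum. The proof rests on an isoperimetric inequality, and the anomalous energy turns out to be bounded and periodic in the angular momentum. Finally, we return to the twisted M2 $\bot$ M2 background in which Huang found such a window numerically. We correct its flux in the magnetic case, solve that variational problem exactly, and show that its extrema do not obey the radial equation of motion.

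\newpage
\section{Introduction}
In the AdS/CFT correspondence [1] the energy of a string or brane in global AdS is the dimension of an operator. With supersymmetry, a BPS bound fixes the least energy at a given angular momentum. Without it, one usually knows only particular solutions, such as spinning strings [2] and giant gravitons [3,4], and cannot tell whether they are the lowest states.

The giant graviton of $AdS_3\times S^3\times T^4$ is a circular string. It exists at special values of the angular momentum, where its size is a flat direction [3,5]. Its supersymmetric generalizations were classified in [6], and energy bounds saturated by BPS giants are given in [6,7]. In deformed backgrounds, giants have been studied through an ansatz and its small fluctuations [8,9]. Giants lighter than the point-like graviton were reported in Melvin deformed $AdS_5\times S^5$ [10] and in Schr\"odinger spacetimes [11].

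The work closest to ours is that of Huang [12], who applied a magnetic or an electric Melvin twist to the M2 $\bot$ M2 system. He concluded that the twist gives the giant graviton a definite size, and a lower energy than the point-like graviton, in a window $P_L<P<P_U$. (Giant magnons and spikes in Melvin deformed $AdS_3\times S^3$ were later considered in [13].) The analysis of [12] leaves three problems. The window was found only numerically. The radial position in $AdS_3$ was held fixed by hand. Only circular strings were compared, so stability was not established. We address all three here.

In section 2 we apply both twists at once to the M2 $\bot$ M5 system, for which the radial equation can be satisfied. We derive an energy inequality for arbitrary strings and find the giant graviton and its window exactly. In section 3 we compute the fluctuation spectrum and find where the giant is stable.

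In section 4 we obtain the main result. For $B^2+E^2\le1$, the least energy of any collection of closed strings with total angular momentum $J\ge0$ is
$$H_{\min}(J)=\lfloor J\rfloor+e\big(J-\lfloor J\rfloor\big),$$
where $e$ is the elementary function (2.18). We know of no earlier proof that a non-BPS giant graviton has the least energy among strings or branes of arbitrary shape.

In section 5 we treat the magnetic background of [12] itself and explain why the twist had to be changed. Section 6 contains our conclusions. Throughout the paper the strings are classical probes.

\section{Spinning String and Giant Graviton in Melvin Field Deformed $AdS_3\times S^3\times T^4$}
\subsection{Electric/Magnetic Melvin Field Deformed $AdS_3\times S^3\times T^4$}
We use the abbreviations
$$f=1+r^2,\qquad u=\sin^2\theta,\qquad v=\cos^2\theta=1-u,\qquad 0\le\theta\le\pi/2 .$$
With unit radius, the metric and NS two-form of the F1 $\bot$ NS5 near-horizon solution are
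\begin{gather}
ds_0^2=-f\,dt^2+\frac{dr^2}{f}+r^2dy^2+d\theta^2+v\,d\phi^2+u\,d\chi^2+\sum_{i=1}^4dx_i^2,\tag{2.1}\\
{\cal B}=r^2\,dt\wedge dy+u\,d\phi\wedge d\chi .\tag{2.2}
\end{gather}
The lift $ds_{11}^2=ds_0^2+dx_{10}^2$, $F_4=d{\cal B}\wedge dx_{10}$ is the near-horizon M2 $\bot$ M5 solution. Following the Kaluza-Klein construction of Melvin fields [14], we substitute
$$\phi\to\phi+Bx_{10},\qquad t\to t-Ex_{10}$$
and reduce along $x_{10}$. This gives the type IIA solution
\begin{gather}
ds_{10}^2=G_{\mu\nu}dX^\mu dX^\nu=\sqrt\Delta\left(ds_0^2-\frac{\xi^2}{\Delta}\right),\qquad e^{\Phi}=\Delta^{3/4},\qquad C_1=\frac\xi\Delta,\tag{2.3}\\
\xi=Bv\,d\phi+Ef\,dt,\qquad \Delta=1+B^2v-E^2f.\tag{2.4}
\end{gather}
The substitution does not change $F_4$, because $F_4$ already contains $dx_{10}$. The NS two-form is therefore still (2.2). Raising indices with the undeformed metric $g$, we have
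\begin{equation}
G^{\mu\nu}=\Delta^{-1/2}\left(g^{\mu\nu}+\xi^\mu\xi^\nu\right),\qquad \xi^\mu\partial_\mu=B\partial_\phi-E\partial_t.\tag{2.5}
\end{equation}

For $E=0$ the solution is smooth and keeps all the isometries of $AdS_3$. For $E\ne0$ we take $|E|<1$ and consider only strings in the region $E^2f<1$, where $\Delta>0$ and the surfaces of constant $t$ are spacelike. Reversing $x_{10}$ flips the signs of both fields, so we may assume $B+E\ge0$.

Backgrounds of this type are familiar from reductions of M-branes [15] and from marginal deformations of $AdS_3\times S^3\times T^4$ [16], and we claim no novelty for (2.3). A T-duality on the torus followed by S-duality turns it into a deformed D1 $\bot$ D5 background, and turns the string below into a D1-brane.

\subsection{Spinning String in Melvin Spacetime}
The string action is
\begin{equation}
S=\frac{Q_5}{2\pi}\int d\tau\,d\sigma\left[-\sqrt{-\det G_{\alpha\beta}}+r^2(\dot t\,y'-t'\dot y)+u\,(\dot\phi\,\chi'-\phi'\dot\chi)\right],\tag{2.6}
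\end{equation}
where $Q_5$ is the number of five-branes. We measure energy and angular momentum in units of $Q_5$.

At fixed $t$, a state of the string is a closed curve $X(\sigma)$ with a future-directed kinetic momentum $\pi_\mu(\sigma)$. They obey $\pi\cdot X'=0$ and $\pi^2+X'^2=0$, with products taken in the metric $G$. Point-like strings are the case $X'=0$. The conserved charges are
\begin{equation}
H=\oint\frac{d\sigma}{2\pi}\left(-\pi_t-r^2y'\right),\qquad J=\oint\frac{d\sigma}{2\pi}\left(\pi_\phi+u\chi'\right).\tag{2.7}
\end{equation}
For several strings, $\oint$ includes the sum over them.

Consider the Killing vector $k=\partial_t+\Omega\,\partial_\phi$. From (2.3),
\begin{equation}
k^2=-\frac{N}{\sqrt\Delta},\qquad N=1-wv+r^2\left[1+(B+E\Omega)^2v\right],\qquad w=\Omega^2-(B+E\Omega)^2.\tag{2.8}
\end{equation}
The condition $w\le1$ is equivalent to $\Omega_-\le\Omega\le\Omega_+$, where
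\begin{equation}
\Omega_\pm=\frac{EB\pm\Gamma}{1-E^2},\qquad \Gamma=\sqrt{1+B^2-E^2}.\tag{2.9}
\end{equation}
Since $w\le1$ at $\Omega=\pm1$, we have $\Omega_-\le-1$ and $\Omega_+\ge1$.

The point-like graviton sits at $r=\theta=0$ and follows the null orbit $\phi=\Omega_+t$. Its energy is
\begin{equation}
H=\Omega_+J.\tag{2.10}
\end{equation}
For a single field this is $J\sqrt{1+B^2}$ or $J/\sqrt{1-E^2}$, the relations found in [12].

Now take an arbitrary state and any $\Omega$ with $w\le1$. Then $k$ is causal and future-directed. Let $d\ell^2=d\theta^2+u\,d\chi^2$, which is the round metric on a hemisphere. At fixed $t$ we have $X'^2\ge\sqrt\Delta\,(\ell'^2+r^2y'^2)$. The reversed Cauchy-Schwarz inequality for causal vectors, followed by the ordinary one, gives
\begin{align*}
-\pi\cdot k\ \ge\ \sqrt{-k^2}\sqrt{X'^2}\ &\ge\ \sqrt{(1-wv)+r^2}\,\sqrt{\ell'^2+r^2y'^2}\\
&\ge\ \sqrt{1-wv}\;\ell'+r^2|y'| .
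\end{align*}
The last term compensates the coupling $r^2y'$ in (2.7). Hence
\begin{equation}
H\ \ge\ \Omega\,(J-A)+L_w,\qquad L_w=\frac1{2\pi}\oint\sqrt{1-wv}\;d\ell,\qquad A=\frac1{2\pi}\oint u\,d\chi .\tag{2.11}
\end{equation}
This is the argument used for BPS bounds [6,7], except that $\Omega$ is left free. That freedom is what will give a sharp bound on non-BPS states.

For $w\le1$ we have $L_w\ge L_1\ge|A|$, because $\sqrt u\,d\ell\ge u|d\chi|$. Choosing $\Omega=\pm1$ shows that {\bf every string state obeys $H\ge|J|$, for all $B$ and $E$}.

If $B+E=0$ then $\Omega_+=1$, and the point-like graviton saturates this bound. From now on we take $B+E>0$.

\subsection{Giant Graviton in Melvin Spacetime}
Consider a circular string with angular momentum $J=P>0$,
$$t=\tau,\qquad\chi=\sigma,\qquad\phi=\Omega t,\qquad r=0,\qquad\theta=\text{constant},$$
whose radius is $R=\sin\theta$. The locus $r=0$ is fixed by the rotation of $y$, so the radial equation holds automatically. Here $\pi_t=-H$ and $\pi_\phi=P-u$. By (2.5) the mass-shell condition is
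$$-H^2+\frac{(P-u)^2}{v}+\big(B(P-u)+EH\big)^2+\Delta u=0 .$$
With $Y=EH-B(1-P)$ it becomes
\begin{equation}
C\equiv Y^2-H^2-E^2+2P-1+\frac{(1-P)^2}{v}+v\left(B^2+E^2+2BY\right)=0.\tag{2.12}
\end{equation}
The energy $h(P,u)$ of the circle is the larger root, at which $\partial_HC<0$. The equation of motion for $\theta$ is $\partial_vC=0$.

Let $P\ne1$. Then $\partial_v^2C>0$, so every stationary point of $h$ is a strict local minimum, and there is at most one. Also $h\to\infty$ as $v\to0$. A giant graviton therefore exists if and only if $\partial_vC>0$ at the point-like configuration $v=1$, $H=\Omega_+P$. When it exists, it is the lightest circle and is strictly lighter than the point-like graviton.

Using $1+B^2+BE\Omega_+=\Gamma\Omega_+$, we find at the point-like configuration
$$\partial_vC=-P^2+2\Gamma\Omega_+P-\Gamma^2=(P-P_L)(P_U-P),$$
with
\begin{equation}
P_L=\frac{\Gamma(\Gamma-B)}{1+E},\qquad P_U=\frac{\Gamma(\Gamma+B)}{1-E}.\tag{2.13}
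\end{equation}

Inside this window the solution is
\begin{gather}
\epsilon={\rm sign}(1-P),\qquad s=\sqrt{1-\frac{2(1-P)}{1+\epsilon E}},\tag{2.14}\\
H=s+\frac{B\,|1-P|}{1+\epsilon E},\qquad R^2=1-\frac{|1-P|}{Bs+E}.\tag{2.15}
\end{gather}
To verify it, put $q=(1-s^2)/2=(1-P)/(1+\epsilon E)$. Then $H=s+\epsilon Bq$ and $Y=Es-Bq$, so that
$$B^2+E^2+2BY=(Bs+E)^2 .$$
Thus $\partial_vC=0$ at $v=|1-P|/(Bs+E)$. The terms of $C$ are
\begin{align*}
Y^2-H^2&=-(1-E^2)s^2-2\epsilon(1+\epsilon E)Bqs,\\
2P-1-E^2&=1-E^2-2(1+\epsilon E)q,\\
(1-P)^2/v+v(Bs+E)^2&=2\epsilon(1+\epsilon E)\,q\,(Bs+E),
\end{align*}
and they add up to zero. We also find $\partial_HC=-2\Delta s<0$, so this is the physical root.

It remains to check that $0<v<1$. The polynomial $Q(s)=(1+\epsilon E)s^2+2\epsilon Bs-(1-\epsilon E)$ has the single positive root $s_\epsilon=(\Gamma-\epsilon B)/(1+\epsilon E)$, and $Q(1)=2\epsilon(B+E)$. Hence $s_+<1<s_-$. For $s$ between $s_\epsilon$ and $1$, both terms on the right of
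$$2(Bs+E)=\epsilon Q(s)+2|1-P|$$
are positive, which gives $0<v<1$. At $s=s_\epsilon$ we have $v=1$ and $P=\Gamma s_\epsilon$. These values are $P_L$ and $P_U$, so the solution covers the whole window and $P_L<1<P_U$.

At $P=1$ the solution becomes the {\it maximal giant}, a static string at $\theta=\pi/2$ with $H=J=1$.

We conclude that {\bf a circular giant graviton exists exactly for $P_L<P<P_U$. Its energy and radius are given by (2.15), and it is always lighter than the point-like graviton.} For a purely magnetic or purely electric field the result reads
\begin{align}
E=0:&\quad H=\sqrt{2P-1}+B|P-1|,\quad R^2=1-\frac{|P-1|}{B\sqrt{2P-1}},\notag\\
&\quad P_{L,U}=1+B^2\mp B\sqrt{1+B^2};\tag{2.16}\\
B=0:&\quad H=\sqrt{1+\frac{2(P-1)}{1+\epsilon E}},\quad R^2=1-\frac{|P-1|}{E},\quad P_{L,U}=1\mp E.\tag{2.17}
\end{align}
In both cases the radius grows with the field and peaks at $P=1$, and the window widens with the field. These are the trends seen numerically in [12].

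For later use we record the least energy of a circle with $0\le P\le1$:
\begin{equation}
e(P)=\min_uh(P,u)=\begin{cases}\Omega_+P,&0\le P\le P_L,\\[2mm]
\displaystyle\sqrt{\frac{2P-1+E}{1+E}}+\frac{B(1-P)}{1+E},&P_L\le P\le1.\end{cases}\tag{2.18}
\end{equation}

The angular velocity of the giant is $\Omega=dH/dP=(s^{-1}-\epsilon B)/(1+\epsilon E)$. Define $b=\epsilon(B+E\Omega)$. Then (2.15) gives
\begin{equation}
b=\frac{\epsilon(Bs+E)}{s(1+\epsilon E)},\qquad\Omega+b=\frac1s,\qquad 2bsv=1-s^2 .\tag{2.19}
\end{equation}
Since $w=(\Omega+b)(\Omega-b)=(1-2bs)/s^2$, it follows that on the solution
\begin{equation}
N=\frac{u}{s^2},\qquad 1-w=\frac{2bu}{s}.\tag{2.20}
\end{equation}

\section{Stability of Giant Graviton in Melvin Spacetime}
\subsection{Fluctuation Spectrum}
We expand about the giant in the static gauge $\tau=t$, $\sigma=\chi$, as in [8]. We take $P\ne1$, since the maximal giant saturates $H\ge J$ and so already has the least possible energy.

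Put $\phi=\Omega t+\varphi$ and $Z=re^{iy}$. The $(t,\varphi)$ block of $G/\sqrt\Delta$ is
$$-\frac N\Delta\,(dt-a\,d\varphi)^2+\frac{fv}{N}\,d\varphi^2,\qquad a=\frac vN\left[\Omega-Ef(B+E\Omega)\right].$$
To second order in the fluctuations, the Lagrangian in (2.6) is therefore
\begin{align}
{\cal L}={}&-F+\Pi\,\dot\varphi+{\rm Im}(\bar ZZ')+\frac\Delta2\sqrt{\frac uN}\left(\dot\theta^2+\frac vN\dot\varphi^2+|\dot Z|^2+\dot x_i^2\right)\notag\\
&-\frac12\sqrt{\frac Nu}\left(\theta'^2+\frac vN\varphi'^2+|Z'|^2+x_i'^2\right),\tag{3.1}
\end{align}
where
$$F=\sqrt{uN}-\Omega u,\qquad \Pi=u+v\lambda\sqrt{u/N},\qquad\lambda=\Omega-E(B+E\Omega).$$

On the solution, (2.19) and (2.20) give
$$\partial_uF=\tfrac12\left(s^{-1}+ws\right)-\Omega=0,\qquad\partial_u^2F=-\frac{b^2s}{u},\qquad\frac{\partial F}{\partial r^2}=\frac s2\left(1+b^2v\right).$$
The only linear term in (3.1) is then a total time derivative. This confirms that (2.15) solves all the equations of motion.

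Next, $\lambda=\Omega-\epsilon Eb$ implies $1-\lambda s=(1+\epsilon E)bs$ and $u+v\lambda s=P$. Also $\partial_u\sqrt{u/N}=bs^2/u$. Hence
$$\partial_u\Pi=1-\lambda s+\frac{v\lambda bs^2}{u}=\frac{bs}{u}\,(P+\epsilon Eu).$$
Let $\eta=\delta\theta$ and $\psi=\sqrt{v/N}\,\varphi$. Using $(du/d\theta)^2=4uv$, we obtain the quadratic Lagrangian
\begin{align}
{\cal L}_2={}&\frac{\Delta s}2\left(\dot\eta^2+\dot\psi^2+|\dot Z|^2+\dot x_i^2\right)-\frac1{2s}\left(\eta'^2+\psi'^2+|Z'|^2+x_i'^2\right)\notag\\
&+\frac{\kappa^2}{2s}\,\eta^2+\gamma\,\eta\dot\psi-\frac s2\left(1+b^2v\right)|Z|^2+{\rm Im}(\bar ZZ'),\tag{3.2}
\end{align}
with
\begin{equation}
\gamma=2b\,(P+\epsilon Eu),\qquad\kappa^2=4b^2s^2v=\frac{4\,(Bs+E)\,|1-P|}{(1+\epsilon E)^2}.\tag{3.3}
\end{equation}

We need one more identity. From the definitions, $\lambda^2=(1-E^2)w+B^2$, so that $\Delta=(1-E^2)N+v\lambda^2$ at $r=0$. Together with $v\lambda s=P-u$ this gives
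$$(P+\epsilon Eu)^2-s^2v\Delta=(1+\epsilon E)\,u\,(2P-1+\epsilon E)=(1+\epsilon E)^2s^2u .$$
Equivalently,
\begin{equation}
\frac{\gamma^2}{\Delta}=\kappa^2+\mu^2,\qquad\mu^2=\frac{4(Bs+E)^2R^2}{\Delta}.\tag{3.4}
\end{equation}

Take modes $e^{-i\omega t+im\sigma}$ and write $W=\Delta s^2\omega^2$. The coupled fields $\eta$ and $\psi$ obey $(W-m^2)(W-m^2+\kappa^2)=(\kappa^2+\mu^2)W$. The spectrum of the eight transverse fields is thus
\begin{align}
T^4:&\qquad W=m^2,\tag{3.5}\\
AdS_3:&\qquad W=(m-s)^2+\kappa^2/4,\tag{3.6}\\
S^3:&\qquad W_\pm=m^2+\frac{\mu^2}2\pm\sqrt{\frac{\mu^4}4+m^2(\mu^2+\kappa^2)}.\tag{3.7}
\end{align}
As a check, for $E=0$ and $m=0$ equation (3.6) gives $\omega=1$, as the $AdS_3$ isometries require.

The frequencies (3.5) and (3.6) are real. In (3.7) we have $W_+>0$ and $W_+W_-=m^2(m^2-\kappa^2)$. The zero modes at $m=0$ are the shifts of $\phi$ and $x_i$. Therefore {\bf the exponentially growing modes are exactly the $S^3$ modes with $1\le|m|<\kappa$. The giant graviton has no such mode if and only if}
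\begin{equation}
4\,(Bs+E)\,|1-P|\ \le\ (1+\epsilon E)^2.\tag{3.8}
\end{equation}
The growing modes break the circular symmetry, so they cannot be seen in the potential for the radius.

\subsection{Phase Diagram}
For a magnetic field, (3.3) becomes
$$\kappa^2=4B\,|P-1|\sqrt{2P-1}=2Bs\,|1-s^2| .$$
For $P>1$ this increases with $P$, up to $\kappa=2B(\Gamma+B)$ at $P_U$. The whole upper half of the window is therefore stable if and only if $B\le1/(2\sqrt2)$.

For $P<1$ the maximum is $\kappa^2=4B/(3\sqrt3)$, at $P=2/3$. This point lies in the window once $B>1/\sqrt3$. The whole lower half is therefore stable if and only if $B\le3\sqrt3/4$.

For an electric field, $\kappa^2=4E|P-1|/(1+\epsilon E)^2$ and $|P-1|<E$. The lower half is always stable. The upper half is unstable for $P>1+(1-E)^2/(4E)$, and this range meets the window if and only if $E>1/3$.

A linearly stable giant with $P>1$ is at best metastable. There $b<0$, so (2.19) and (2.20) give $\Omega>0$ and $w>1$. Thus $dH/dP>\Omega_+$ and $H>1+\Omega_+(P-1)$. The giant is heavier than a maximal giant together with a point-like graviton.

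\section{String Ground State in Melvin Spacetime}
\subsection{An Isoperimetric Inequality}
The bound (2.11) involves only the projection of the strings to the hemisphere with coordinates $(\theta,\chi)$. It contains a weighted length $L_w$ and a weighted area $A$. A circle of constant $\theta$ has $A=u$ and $L_w=l_w(u)$, where
\begin{equation}
l_w(a)=\sqrt{a\,(1-w+wa)},\qquad0\le a\le1.\tag{4.1}
\end{equation}
We now show that {\bf for $-1\le w\le1$, any finite collection of closed Lipschitz curves satisfies}
\begin{equation}
L_w\ \ge\ \lfloor|A|\rfloor+l_w\big(|A|-\lfloor|A|\rfloor\big).\tag{4.2}
\end{equation}
Related inequalities with radial weights in Euclidean space are known [17]. The only input here is the classical inequality on the unit sphere [18]: a simple closed curve of length $L$ which bounds an area $S$ has $L^2\ge S(4\pi-S)$.

First take one simple curve, with $a=|A|\in[0,1]$. For $w=1$ we have already seen that $L_1\ge a$.

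For $w=-1$, map the hemisphere to itself by $\cos\Theta=\cos^2\theta$, keeping $\chi$ fixed. Then $u\,d\chi=(1-\cos\Theta)\,d\chi$, so the image curve bounds the spherical area $2\pi a$. Moreover,
$$d\Theta^2+\sin^2\Theta\,d\chi^2=\frac{4v}{1+v}\,d\theta^2+(1+v)\,u\,d\chi^2\ \le\ (1+v)\,d\ell^2 ,$$
because $4v\le(1+v)^2$. The image thus has length at most $2\pi L_{-1}$, and the spherical inequality gives $L_{-1}^2\ge a(2-a)$.

For intermediate $w$, write $1-wv=\frac{1+w}2(1-v)+\frac{1-w}2(1+v)$. The triangle inequality for the integral of a two-component vector gives
\begin{equation}
L_w^2\ \ge\ \frac{1+w}2\,L_1^2+\frac{1-w}2\,L_{-1}^2\ \ge\ \frac{1+w}2\,a^2+\frac{1-w}2\,a(2-a)=l_w(a)^2.\tag{4.3}
\end{equation}

Now take a general collection. We may approximate it by polygons with finitely many transverse crossings, in such a way that $L_w$ and $A$ converge. Cutting at the crossings produces simple loops with areas $a_i\in[0,1]$. Then $|A|\le\sum a_i$, and (4.3) gives $L_w\ge\sum l_w(a_i)$.

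For $|w|\le1$ the function $l_w$ increases from $l_w(0)=0$ to $l_w(1)=1$. It is concave, since $l_w''=-(1-w)^2/(4l_w^3)$. If two of the $a_i$ lie strictly between $0$ and $1$, move area from the smaller to the larger until one of them reaches $0$ or $1$. By concavity this does not increase $\sum l_w(a_i)$.

Repeating this step gives (4.2) with $\sum a_i$ in place of $|A|$. The right side of (4.2) is a continuous nondecreasing function of $|A|$, so (4.2) follows.

\subsection{Minimum Energy at Fixed Angular Momentum}
The minimum of $w$ over $\Omega$ is $-B^2/(1-E^2)$. Assume now that
\begin{equation}
B^2+E^2\le1.\tag{4.4}
\end{equation}
Then $w\ge-1$ for all $\Omega$, and (4.2) can be used in (2.11) for every $\Omega\in[\Omega_-,\Omega_+]$. We will choose $\Omega$ according to the value of $A$.

The Lagrangian of a circle is $-F=\Omega u-l_w(u)$. Its energy is therefore the Legendre transform
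\begin{equation}
h(P,u)=\max_\Omega K(\Omega,u),\qquad K(\Omega,u)=\Omega\,(P-u)+l_{w(\Omega)}(u).\tag{4.5}
\end{equation}
The maximum is over all $\Omega$ for which $l_w(u)$ is real, and $K$ is concave in $\Omega$.

Write $J=n+P$, with $n\ge0$ an integer and $0\le P<1$. We will show that $H\ge n+e(P)$. Two simple bounds on $e$ are needed. The point-like graviton gives $e(P)\le\Omega_+P$. The circle $u=P$ gives $e(P)\le l_{-1}(P)\le1$, because $l_w$ decreases with $w$.

\medskip\noindent
{\it (i) $A\le n$.} Choose $\Omega=\Omega_+\ge1$. Then
$$H\ge\Omega_+(J-A)+|A|\ge\Omega_+P+(n-A)+|A|\ge n+e(P).$$

\noindent
{\it (ii) $A\ge n+1$.} Choose $\Omega=0$. Then (4.2) gives $H\ge n+1\ge n+e(P)$.

\medskip\noindent
{\it (iii) $A=n+a$ with $0<a<1$.} Now $H-n\ge K(\Omega,a)$ for all $\Omega\in[\Omega_-,\Omega_+]$. If the maximum in (4.5) is attained in this interval, then $H-n\ge h(P,a)\ge e(P)$.

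Otherwise we use the endpoints, where $w=1$ and $dw/d\Omega=\pm2\Gamma$. There
$$K(\Omega_\pm,a)=\Omega_\pm P+(1-\Omega_\pm)\,a,\qquad\partial_\Omega K(\Omega_\pm,a)=P-a\mp\Gamma(1-a).$$

Suppose the maximum lies above $\Omega_+$, so that $P-a-\Gamma(1-a)>0$. This expression is negative at $a=1$, so it vanishes at some $a_+\in(a,1)$. Since $\Omega_+\ge1$,
$$H-n\ge K(\Omega_+,a)\ge K(\Omega_+,a_+)=h(P,a_+)\ge e(P).$$

Suppose instead that the maximum lies below $\Omega_-$, so that $P-a+\Gamma(1-a)<0$. This expression is positive at $a=0$, so it vanishes at some $a_-\in(0,a)$. Since $\Omega_-<1$,
$$H-n\ge K(\Omega_-,a)\ge K(\Omega_-,a_-)=h(P,a_-)\ge e(P).$$

\medskip
The bound is attained by $n$ maximal giants together with one string of angular momentum $P$. That string is point-like if $P\le P_L$, and is the giant (2.15) if $P>P_L$.

We have proved that {\bf for $B^2+E^2\le1$, the least energy of any finite collection of closed strings with total angular momentum $J\ge0$ is}
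\begin{equation}
H_{\min}(J)=\lfloor J\rfloor+e\big(J-\lfloor J\rfloor\big),\tag{4.6}
\end{equation}
{\bf with $e$ given by (2.18).} The competing strings may have any shape and motion, may intersect themselves, may wind the torus, and may expand in $AdS_3$. In particular, for $P_L<P\le1$ no dual or mixed giant graviton [4,5] is lighter than the giant (2.15).

The anomalous energy $H_{\min}-J$ is periodic in $J$, with a period of $Q_5$ units of angular momentum. The function $e(P)-P$ is concave, and it is largest where $\Omega=1$. There $b=B+E$, $s=1/(1+B+E)$, and $e-P=F=bu=(1-w)s/2$. Hence
\begin{equation}
0\ \le\ H_{\min}(J)-J\ \le\ \frac{(B+E)^2}{2\,(1+B+E)}.\tag{4.7}
\end{equation}
The estimate (4.7) does not need (4.4), since it uses only $H\ge J$ and the explicit solutions. For the point-like graviton, by contrast, $H-J=(\Omega_+-1)J$ grows without bound.

Some restriction like (4.4) is necessary for (4.6). If $E=0$ and $B>3\sqrt3/4$, the giant with $P=2/3$ has $\kappa>1$. By (3.2), the deformation $\eta\propto\cos\sigma$ lowers $H-\Omega J$ at second order and preserves $J$ at first order. This giant is then not even a local minimum at fixed $J$. We have not determined whether (4.6) holds for $1<B\le3\sqrt3/4$.

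\section{Giant Graviton in Melvin Field Deformed $D1\,\bot\,D5$ Background}
We now turn to the magnetic background of [12]. Start from the D1 $\bot$ D5 near-horizon solution with unit radii and
\begin{equation}
C_2=\rho^2dt\wedge dz+u\,d\phi\wedge d\chi .\tag{5.1}
\end{equation}
The $AdS_3$ metric is $-f\,dt^2+d\rho^2/f+\rho^2dz^2$. In this section $f=\rho^2$ for the Poincar\'e patch used in [12], and $f=1+\rho^2$ for global $AdS_3$.

T-duality [19] along $z,x_3,x_4$ gives the D2 $\bot$ D2 solution, with $g_{zz}=\rho^{-2}$, $e^\Phi=1/\rho$ and
$$F_4\propto\rho\,d\rho\wedge dt\wedge(dx_1\wedge dx_2\pm dx_3\wedge dx_4).$$
After the lift to eleven dimensions, $g_{\phi\phi}/g_{10,10}=\rho^2v$. The twist $\phi\to\phi+Bx_{10}$ leaves $F_4$ unchanged and creates no NS two-form. With $D=1+B^2\rho^2v$, it multiplies $e^\Phi$ by $D^{3/4}$, $g_{\phi\phi}$ by $D^{-1/2}$, and the other components of the IIA metric by $D^{1/2}$. Dualizing back, we find a constant dilaton and
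\begin{align}
ds^2={}&\sqrt D\left(-f\,dt^2+\frac{d\rho^2}f+d\theta^2+u\,d\chi^2+dx_1^2+dx_2^2\right)\notag\\
&+\frac{\rho^2dz^2+v\,d\phi^2+dx_3^2+dx_4^2}{\sqrt D}.\tag{5.2}
\end{align}
For $f=\rho^2$ this is the metric of [12].

The Melvin one-form becomes a four-form potential, which does not couple to a D1-brane. The two terms of $F_4$ become the $AdS_3$ part of $F_3$ and the seven-form $\rho\,d\rho\wedge dt\wedge dz\wedge d^4x$. In the Hodge dual of this seven-form the powers of $D$ cancel, since $\sqrt{g_{\theta\theta}g_{\phi\phi}g_{\chi\chi}}$ and $\sqrt{-g_{tt}g_{\rho\rho}g_{zz}g_{11}g_{22}g_{33}g_{44}}$ both scale as $D^{1/4}$.

Thus {\bf the two-form (5.1) is not deformed}, in agreement with the conservation of D5 charge. The $B$-dependent potential in eq.~(2.30) of [12] must be replaced by $Q_5\sin^2\theta$.

Take $f=\rho^2$ and hold $\rho$ and $z$ fixed, as in [12]. The action of a D1-brane moving on the sphere is then exactly (2.6) at $r=0$ and $E=0$, with $t\to\rho t$ and $B\to B\rho$. So (2.16) is the exact solution of the corrected variational problem of [12], and (3.8) is the condition for its stability on the sphere.

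For example, at $\rho=1$ and $B=2$ the window is $5-2\sqrt5<P<5+2\sqrt5$, in place of the reported $0.56<P<3.14$. The case $B=2$, $P=0.6$ illustrated in [12] has $\kappa^2=16/(5\sqrt5)>1$ and is unstable.

However, $\rho$ cannot be held fixed. The energy of a circle is
\begin{equation}
H=\rho\,\sqrt{1+B^2\rho^2v}\,\sqrt{\frac{(P-u)^2}v+u},\tag{5.3}
\end{equation}
which is strictly increasing in $\rho$. No circle at constant $\rho>0$ satisfies the radial equation of motion.

Passing to global $AdS_3$ does not restore the effect. For $f=1+\rho^2$ and $k=\partial_t+\partial_\phi$, the argument of section 2.2 gives
$$(\pi\cdot k)^2\ \ge\ \left(u+D\rho^2\right)\left(u\chi'^2+\frac{\rho^2z'^2}D\right)\ \ge\ \left(u|\chi'|+\rho^2|z'|\right)^2 ,$$
so that $H\ge J$ for every D1-brane. The point-like graviton at $\rho=\theta=0$ has $D=1$ and saturates this bound. Hence {\bf with this twist no giant graviton in global $AdS_3$ is lighter than the point-like graviton}.

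The reason is that the deformation vanishes at the center of $AdS_3$, whereas the deformation (2.4) does not. We have not reanalyzed the electric twist of [12], which also generates an NS two-form.

\section{Conclusion}
Huang [12] proposed that a Melvin field fixes the size of the giant graviton in $AdS_3\times S^3\times T^4$ and makes it lighter than the point-like graviton within a finite window. We have shown that this happens, as an exact statement about solutions of the string equations, when the twist is applied to the M2 $\bot$ M5 system. The window is (2.13), and the energy and radius are (2.15), for any $B$ and any $|E|<1$ with $B+E>0$.

Being lighter than the point-like graviton does not imply stability. The giant is linearly stable precisely under the condition (3.8), and for $P>1$ it can lower its energy by splitting. For $P_L<P\le1$ and $B^2+E^2\le1$ it is the absolute minimum of the energy. In the same range of fields, (4.6) gives the ground state energy for every angular momentum. For $E=0$ this is a prediction for the lowest dimension at fixed charge in the sector of the dual theory described by classical strings, at leading order in large $Q_5$ and at weak string coupling.

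Several problems remain. We do not know the ground state at strong field, where for some $J$ it must contain non-circular strings. We have not included wrapped five-branes or quantum corrections, and we have not examined the stability of the background itself. It would also be interesting to derive the periodicity of (4.6) from spectral flow in the dual theory.

\bigskip\noindent
{\bf\large REFERENCES}
\begin{enumerate}
\item J. M. Maldacena, ``The large N limit of superconformal field theories and supergravity,'' Adv. Theor. Math. Phys. 2 (1998) 231 [hep-th/9711200].
\item S. Frolov and A. A. Tseytlin, ``Multi-spin string solutions in $AdS_5\times S^5$,'' Nucl. Phys. B668 (2003) 77 [hep-th/0304255].
\item J. McGreevy, L. Susskind and N. Toumbas, ``Invasion of the giant gravitons from Anti-de Sitter space,'' JHEP 0006 (2000) 008 [hep-th/0003075].
\item M. T. Grisaru, R. C. Myers and O. Tafjord, ``SUSY and Goliath,'' [hep-th/0008015]; A. Hashimoto, S. Hirano and N. Itzhaki, ``Large branes in AdS and their field theory dual,'' [hep-th/0008016].
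\item O. Lunin, S. D. Mathur and A. Saxena, ``What is the gravity dual of a chiral primary?,'' [hep-th/0211292]; B. Janssen, Y. Lozano and D. Rodr\'iguez-G\'omez, ``Giant gravitons in $AdS_3\times S^3\times T^4$ as fuzzy cylinders,'' [hep-th/0406148].
\item G. Mandal, S. Raju and M. Smedb\"ack, ``Supersymmetric giant graviton solutions in $AdS_3$,'' [arXiv:0709.1168].
\item A. Mikhailov, ``Giant gravitons from holomorphic surfaces,'' [hep-th/0010206]; E. J. Hackett-Jones and D. J. Smith, ``Type IIB Killing spinors and calibrations,'' [hep-th/0405098].
\item S. R. Das, A. Jevicki and S. D. Mathur, ``Vibration modes of giant gravitons,'' [hep-th/0009019].
\item R. de Mello Koch, N. Ives, J. Smolic and M. Smolic, ``Unstable giants,'' [hep-th/0509007]; M. Pirrone, ``Giants on deformed backgrounds,'' [hep-th/0609173].
\item W.-H. Huang, ``Electric/magnetic field deformed giant gravitons in Melvin geometry,'' Phys. Lett. B635 (2006) 141 [hep-th/0602019].
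\item G. Georgiou and D. Zoakos, ``Giant gravitons on the Schr\"odinger pp-wave geometry,'' [arXiv:2002.05460]; ``Giant gravitons in the Schr\"odinger holography,'' [arXiv:2010.03952].
\item W.-H. Huang, ``Spinning string and giant graviton in electric/magnetic field deformed $AdS_3\times S^3\times T^4$,'' [hep-th/0603198].
\item B.-H. Lee, R. R. Nayak, K. L. Panigrahi and C. Park, ``On the giant magnon and spike solutions for strings on $AdS_3\times S^3$,'' [arXiv:0804.2923].
\item F. Dowker, J. P. Gauntlett, G. W. Gibbons and G. T. Horowitz, ``The decay of magnetic fields in Kaluza-Klein theory,'' [hep-th/9507143]; J. G. Russo and A. A. Tseytlin, ``Green-Schwarz superstring action in a curved magnetic Ramond-Ramond background,'' [hep-th/9804076]; M. S. Costa and M. Gutperle, ``The Kaluza-Klein Melvin solution in M-theory,'' [hep-th/0012072]; L. Cornalba and M. S. Costa, ``A new cosmological scenario in string theory,'' [hep-th/0203031].
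\item J. Figueroa-O'Farrill and J. Sim\'on, ``Supersymmetric Kaluza-Klein reductions of M2 and M5-branes,'' [hep-th/0208107].
\item C. Eloy and G. Larios, ``On non-supersymmetric stable marginal deformations in AdS$_3$/CFT$_2$,'' [arXiv:2309.03261]; ``Charting the conformal manifold of holographic CFT$_2$'s,'' [arXiv:2405.17542]; C. Eloy and M. Galli, ``Worldsheet perspective on non-supersymmetric $AdS_3$ vacua,'' [arXiv:2612.23298].
\item M. F. Betta, F. Brock, A. Mercaldo and M. R. Posteraro, ``A weighted isoperimetric inequality and applications to symmetrization,'' J. Inequal. Appl. 4 (1999) 215.
\item R. Osserman, ``The isoperimetric inequality,'' Bull. Amer. Math. Soc. 84 (1978) 1182.
\item E. Bergshoeff, C. M. Hull and T. Ort\'in, ``Duality in the type-II superstring effective action,'' Nucl. Phys. B451 (1995) 547 [hep-th/9504081].
\end{enumerate}
\end{document}
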